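\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{url}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue}

\usepackage[lite]{amsrefs}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\isom}{\cong}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\mld}{\mathrm{mld}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\wt}{\widetilde}
\newcommand{\Bl}{\mathrm{Bl}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}

\begin{document}

\title[Multiplicity and minimal log discrepancy]{Multiplicity and minimal log discrepancy of log canonical singularities}
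\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Park proved that a Du Bois singularity of dimension $d$ and embedding dimension $e$ has multiplicity at most $\binom{e}{d}$. He conjectured that the bound drops to $\binom{e-k}{d-k}$ for a log canonical singularity with minimal log discrepancy greater than $k-1$. We prove a stronger form of the first open case $k=2$ in every dimension. We also prove the bound for all $k$ when the tangent cone is generically reduced, and for $k\le (d+3)/4$ when the singularity is Cohen--Macaulay. We then disprove the full conjecture: it has Gorenstein counterexamples whenever $2\le d-k\le d/10$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Bounds for the multiplicity of mild singularities go back to Artin's work on rational surface singularities \cite{Artin66} and to Helmke's work on log canonical centers and Fujita's conjecture \cite{Helmke97}. Let $x\in X$ be a point of a $d$-dimensional variety, with embedding dimension $e=\dim m_x/m_x^2$. Huneke and Watanabe \cite{HW15} showed that $\mult_xX\le\binom{e-1}{d-1}$ if $X$ has rational singularities, and asked whether $\mult_xX\le\binom{e}{d}$ if $X$ has Du Bois singularities. Shibata \cite{Shibata17} answered this in the normal Cohen--Macaulay case, and Park \cite{Park25}*{Theorem 1.1} answered it in general.

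Log canonical singularities are Du Bois by \cite{KK10}. For them, Park predicted that his theorem is the first in a sequence of bounds governed by the minimal log discrepancy $\mld_x(X)$, the infimum of the log discrepancies $a(G;X)$ of divisors $G$ with center $x$.

\begin{conj}[\cite{Park25}*{Conjecture 1.2}]
\label{conj: Park}
Suppose that $X$ is log canonical and that $\mld_x(X)>k-1$, where $k$ is an integer with $0\le k\le d$. Then
\begin{equation}
\label{eqn: conjectured bound}
\mult_xX\le\binom{e-k}{d-k},
\end{equation}
with equality if $k=d-1$.
\end{conj}

The case $k=0$ follows from Park's theorem, and he notes that his method also gives $k=1$. The case $k=2$ is known for terminal threefolds, by Kakimi \cite{Kakimi} and Takagi--Watanabe \cite{TW04}. Our first theorem extends the bound to $k=2$ in all dimensions, and to larger $k$ for two classes of singularities. By a \emph{Rees divisor} of $x$ we mean a prime divisor lying over $x$ on the normalized blow-up of $m_x$.

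\begin{thm}
\label{thm: positive}
Let $X$ be a log canonical variety of dimension $d\ge2$, let $x\in X$ have embedding dimension $e$, and put $c:=e-d$. Assume that $\mld_x(X)>k-1$ for an integer $0\le k\le d$. Then \eqref{eqn: conjectured bound} holds in each of the following cases.
\begin{enumerate}[\rm(1)]
\item $k\le 2$. Moreover, if $\mld_x(X)>1$, then
\begin{equation}
\label{eqn: bound for mld>1}
\mult_xX<\frac{2}{e-d+1}\binom{e-1}{d-1}.
\end{equation}
\item Every Rees divisor $G$ of $x$ has $\ord_G(m_x)=1$. This holds, for instance, if the tangent cone at $x$ is generically reduced.
\item $X$ is Cohen--Macaulay at $x$ (for instance, klt), and either $k\le(d+3)/4$ or $2c(d-k)\ge(c+1)(d-1)$.
\end{enumerate}
\end{thm}

No depth hypothesis is made in (1) and (2). Part (2) is a special case of a bound valid for every log canonical singularity: if $\nu$ is the largest order of $m_x$ along a Rees divisor, then $\mld_x(X)>(k-1)\nu$ implies \eqref{eqn: conjectured bound}; see Theorem \ref{thm: Rees}. Conjecture \ref{conj: Park} asks to remove the factor $\nu$. Our second theorem shows that this is impossible.

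\begin{thm}
\label{thm: negative}
Conjecture \ref{conj: Park} is false. More precisely:
\begin{enumerate}[\rm(1)]
\item Suppose that $2\le d-k\le d/10$, or that $d-k=2$ and $d\ge 11$. Then there is a $d$-dimensional Gorenstein log canonical singularity $x\in X$ with
$$
\mld_x(X)\ge k\qquad\text{and}\qquad\mult_xX>\binom{e-k}{d-k}.
$$
\item For every even $d\ge4$, there is a $d$-dimensional Gorenstein log canonical singularity with $\nu=2$ and
$$
\mld_x(X)=d-2,\qquad e=\frac{(d-1)(d+4)}{2},\qquad\mult_xX=3\cdot2^{d-2}.
$$
\end{enumerate}
\end{thm}

In the situation of (2), the conjecture predicts a bound that is quadratic in $e$, whereas the multiplicity outgrows every polynomial in $e$. Taken together, the two theorems show that for Cohen--Macaulay singularities the conjectured bound holds when $k\le d/4$ and fails when $9d/10\le k\le d-2$. We do not determine all pairs $(d,k)$ for which it holds. Our examples are not klt, and we leave the klt case undecided outside the ranges of Theorem \ref{thm: positive}. In particular, we do not settle the general cases $k=d-1$ and $k=d$; the latter is a form of Shokurov's conjectural characterization of smooth points.

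The closest earlier results involve the log canonical threshold of $m_x$, which may be much smaller than $\mld_x(X)$. Shibata \cite{Shibata17a}*{Proposition 3.9} proved \eqref{eqn: conjectured bound} for klt singularities whose threshold exceeds $k-1$, and Theorem \ref{thm: Rees} refines this. Han \cite{Han26}*{Corollary 1.5 and Theorem 1.6} recently obtained stronger bounds for klt singularities and minimal log canonical centers, by applying Riemann--Roch on the normalized blow-up. The Cohen--Macaulay part of Theorem \ref{thm: surface inequality}, and with it Theorem \ref{thm: positive}(3), is a variant of Han's argument in which the discrepancies of the Rees divisors replace the threshold.

Like the proofs of Helmke and Park, our proof of Theorem \ref{thm: positive} cuts $X$ by general hyperplanes and lifts functions of high order back to $X$. The lifting is the usual Skoda-type argument for multiplier ideals; see \cite{Lazarsfeld04}*{Section 9.6}. For part (1) we stop cutting at a surface. This surface misses the singular locus of $X$ away from $x$, so the lifting works even if $X$ is not Cohen--Macaulay, and Riemann--Roch on it detects the sign of the discrepancies. Riemann--Roch on such sections was used to study minimal log discrepancies by Kawakita \cite{Kawakita11}. The examples for Theorem \ref{thm: negative} are built from cyclic quotients of the product of a simple elliptic singularity and an affine space. The group acts freely on a resolution, so taking the quotient leaves the minimal log discrepancy unchanged. This mechanism is due to Nakamura and Shibata \cites{NS26a,NS26b}, who used it against precise inversion of adjunction and Shokurov's index conjecture.

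We work over $\C$. Varieties are irreducible, $x$ is a closed point, and $\ell$ denotes length.

\section{Preliminaries}
\label{sec: prelim}

In Sections \ref{sec: prelim}--\ref{sec: surfaces}, $X$ is a normal variety of dimension $d\ge2$ such that $K_X$ is $\Q$-Cartier. We write $n:=\mult_xX$ and $c:=e-d$.

\subsection{General hyperplane sections on a resolution}

After shrinking $X$, we may assume that it is affine and that $m_x$ is generated by an $e$-dimensional vector space $V$ of regular functions. Let $\mu:\wt X\to X$ be a projective log resolution of $m_x$ whose exceptional locus is a simple normal crossing divisor. It factors through the normalized blow-up of $m_x$. Write
$$
m_x\O_{\wt X}=\O_{\wt X}(-E),\qquad E=\sum_i\nu_iE_i,\qquad a_i:=a(E_i;X).
$$
The divisor $K_{\wt X/X}:=K_{\wt X}-\mu^*K_X$ is $\mu$-exceptional, and its coefficient along $E_i$ is $a_i-1$. We set $P:=\lceil K_{\wt X/X}\rceil$.

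Choose general elements $z_1,\dots,z_d\in V$. The divisor of $z_j$ on $\wt X$ is $\wt H_j+E$, where $\wt H_j$ is a general member of a base point free system $|\wt H|$ pulled back from $\Bl_xX$. For $1\le r\le d$, let
$$
X_r:=V(z_1,\dots,z_{d-r})\subset X,\qquad \wt X_r:=\wt H_1\cap\dots\cap\wt H_{d-r}\subset\wt X.
$$
By Bertini's theorem, $\wt X_r$ is smooth of pure dimension $r$ and transverse to the exceptional locus. The intersection of all $d$ divisors $\wt H_j$ misses $E$, so $(z_1,\dots,z_d)$ is a reduction of $m_x$ in $\O_{X,x}$.

Put $\delta_i:=(E_i\cdot\wt H^{d-1})\ge0$. This is the number of points of $E_i\cap\wt X_1$. It is positive exactly when the image of $E_i$ in $\Bl_xX$ has dimension $d-1$, that is, when $E_i$ is the strict transform of a Rees divisor. By \cite{Fulton98}*{Section 4.3} we have the first of the formulas
\begin{equation}
\label{eqn: n and kappa}
n=\sum_i\nu_i\delta_i,\qquad\kappa:=\sum_i(a_i-1)\delta_i,
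\end{equation}
and the second defines $\kappa$. Note that $\kappa>0$ if $\mld_x(X)>1$.

\begin{lem}
\label{lem: surface misses}
After shrinking $X$ around $x$, every $\mu$-exceptional prime divisor that meets $\wt X_2$ is a component of $E$.
\end{lem}

\begin{proof}
Let $G$ be a $\mu$-exceptional prime divisor with $\mu(G)\ne\{x\}$. Its image in $\Bl_xX$ is the strict transform of $\mu(G)$, which has dimension at most $d-2$. This image meets the exceptional divisor of $\Bl_xX$ in a set that is empty or has dimension at most $d-3$. Such a set misses the intersection of $d-2$ general members of a base point free system. Hence $G\cap\wt X_2\cap E=\emptyset$, and we may remove the closed set $\mu(G\cap\wt X_2)$ from $X$.
\end{proof}

We shrink $X$ accordingly. Then $\wt X_r\to X_r$ is an isomorphism away from $x$ for $r=1,2$, and $\wt X_1\to X_1$ is finite. From now on, $H^i(\wt X_r,-)$ stands for the stalk at $x$ of the $i$-th direct image under $\mu$.

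\subsection{Lifting functions of high order}

Let $A_r$ be the image of $\O_{X,x}\to H^0(\wt X_r,\O_{\wt X_r})$. It is a quotient of $\O_{X_r,x}$. For $b\ge0$, put
$$
I_{r,b}:=H^0\bigl(\wt X_r,\O_{\wt X_r}(-bE)\bigr).
$$

\begin{lem}
\label{lem: lifting}
Let $t$ be an integer such that $(P-tE)|_{\wt X_r}$ is effective. Then $I_{r,b}\subset A_r$ for every $b\ge0$ with $b+t\ge d-r$.
\end{lem}

\begin{proof}
We show by descending induction on $r$ that, for all integers $a\ge d-r$,
\begin{enumerate}[(i)]
\item $H^i(\wt X_r,\O_{\wt X_r}(P-aE))=0$ for $i>0$, and
\item $H^0(\wt X,\O_{\wt X}(P-aE))\to H^0(\wt X_r,\O_{\wt X_r}(P-aE))$ is surjective.
\end{enumerate}
For $r=d$, we have $P-aE=K_{\wt X}+\lceil-\mu^*K_X-aE\rceil$. The $\Q$-divisor $-\mu^*K_X-aE$ is $\mu$-nef and $\mu$-big, and its fractional part has simple normal crossing support. So (i) is the relative Kawamata--Viehweg vanishing theorem, and (ii) is trivial. For $r<d$, multiplication by $z_{d-r}$ gives an exact sequence
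$$
0\to\O_{\wt X_{r+1}}(P-(a-1)E)\to\O_{\wt X_{r+1}}(P-aE)\to\O_{\wt X_r}(P-aE)\to0.
$$
Since $a-1\ge d-(r+1)$, the first two sheaves have no higher cohomology. Both assertions follow.

Now take $a=b+t$. By assumption, an element $g\in I_{r,b}$ is a section of $\O_{\wt X_r}(P-aE)$. By (ii), it is the restriction of a rational function on $\wt X$ whose poles near $\mu^{-1}(x)$ are $\mu$-exceptional. As $X$ is normal, this function lies in $\O_{X,x}$. Thus $g\in A_r$.
\end{proof}

\subsection{A length estimate}

The next lemma is a version of Helmke's count \cite{Helmke97}*{Lemma 4.2} that works in any dimension.

\begin{lem}
\label{lem: length}
Suppose that $I_{r,b}\subset A_r$, and put $z:=z_{d-r+1}$. Then
$$
\ell(I_{r,b}/I_{r,b+1})\le\ell\bigl(A_r/(m_x^{b+1}A_r+zA_r)\bigr)\le\binom{c+r-1+b}{b}.
$$
\end{lem}

\begin{proof}
Both $I_{r,b}$ and $I_{r,b+1}$ are ideals of $A_r$. They have finite colength, because $m_x^{b+1}A_r\subset I_{r,b+1}$. Along each component of $E|_{\wt X_r}$, the function $z$ vanishes to the same order as $E|_{\wt X_r}$. Hence, for $g\in A_r$, we have $zg\in I_{r,b+1}$ if and only if $g\in I_{r,b}$. This gives an exact sequence
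$$
0\to A_r/I_{r,b}\xrightarrow{\ z\ }A_r/I_{r,b+1}\to A_r/(I_{r,b+1}+zA_r)\to0,
$$
and the first inequality follows. The elements $z_1,\dots,z_{d-r+1}$ are linearly independent in $V$ and vanish in $A_r/zA_r$. So the maximal ideal of $A_r/zA_r$ has $c+r-1$ generators. Counting monomials of degree at most $b$ in these generators gives the second inequality.
\end{proof}

\section{Proof of Theorem \ref{thm: positive} for reduced Rees divisors}
\label{sec: curves}

On the curve $\wt X_1$, only the Rees divisors are visible. This leads to the following bound, in which $X$ need not be log canonical or Cohen--Macaulay.

\begin{thm}
\label{thm: Rees}
Let $0\le k\le d$ be an integer. If $a(G;X)>(k-1)\,\ord_G(m_x)$ for every Rees divisor $G$ of $x$, then $\mult_xX\le\binom{e-k}{d-k}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem: surface misses}, the only exceptional divisors that meet $\wt X_1$ are the $E_i$ with $\delta_i>0$. For these, $a_i>(k-1)\nu_i$, and hence $\lceil a_i-1\rceil\ge(k-1)\nu_i$. Therefore Lemma \ref{lem: lifting} applies with $r=1$ and $t=k-1$, and gives $I_{1,d-k}\subset A_1$. Since $\wt X_1$ is finite over $X_1$, the length of $I_{1,d-k}/I_{1,d-k+1}$ is $\deg(E|_{\wt X_1})=n$. Lemma \ref{lem: length} now yields
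$$
n\le\binom{c+d-k}{d-k}=\binom{e-k}{d-k}.\qedhere
$$
\end{proof}

If every Rees divisor has $\ord_G(m_x)=1$, the hypothesis of Theorem \ref{thm: Rees} follows from $\mld_x(X)>k-1$. If the tangent cone is generically reduced, then the exceptional Cartier divisor of $\Bl_xX$ is generically reduced. So $\Bl_xX$ is regular at the generic points of that divisor, and all the orders $\ord_G(m_x)$ equal $1$. This proves Theorem \ref{thm: positive}(2).

For log canonical $X$, the hypothesis of Theorem \ref{thm: Rees} always holds when $k=0$, and it holds when $k=1$ and $\mld_x(X)>0$. So we also recover the known cases $k\le1$ of Conjecture \ref{conj: Park}.

\section{Proof of Theorem \ref{thm: positive} for small $k$}
\label{sec: surfaces}

The remaining parts come from an inequality on the surface $\wt X_2$, which involves the number $\kappa$ of \eqref{eqn: n and kappa}.

\begin{thm}
\label{thm: surface inequality}
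Assume that $\mld_x(X)>0$. Then
\begin{equation}
\label{eqn: surface inequality}
(2s-d+3)\,n+\kappa\le2\binom{c+s+1}{s}
\end{equation}
for every integer $s\ge d-2$. If $X$ is Cohen--Macaulay at $x$, then \eqref{eqn: surface inequality} holds for every integer $s\ge0$.
\end{thm}

\begin{proof}
Write $S:=\wt X_2$, $D:=E|_S$, $A:=A_2$, $I_b:=I_{2,b}$ and $z:=z_{d-1}$. The divisor $D$ is a projective curve on the smooth surface $S$.

Since $\wt H\sim-E$, we have $(E_i|_S\cdot D)=-\delta_i$, and so $(D^2)=-n$. By Lemma \ref{lem: surface misses}, we have $K_{\wt X/X}|_S=\sum_i(a_i-1)E_i|_S$. Also $(\mu^*K_X\cdot D)=0$. Adjunction therefore gives
$$
(K_S\cdot D)=\bigl((K_{\wt X/X}+(d-2)\wt H)|_S\cdot D\bigr)=-\kappa+(d-2)n.
$$
By Riemann--Roch on $D$,
\begin{equation}
\label{eqn: RR}
\chi(\O_D(-bD))=-b(D^2)-\frac{(D^2)+(K_S\cdot D)}{2}=\frac{(2b-d+3)n+\kappa}{2}.
\end{equation}

Next we compare this number with $\ell(I_b/I_{b+1})$. Put $q(b):=\ell(H^1(S,\O_S(-bD)))$. It is finite because $S\to X_2$ is an isomorphism away from $x$. The fibers of this map have dimension at most one, so $H^2$ vanishes, and the sequence
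$$
0\to\O_S(-(b+1)D)\to\O_S(-bD)\to\O_D(-bD)\to0
$$
gives
$$
\chi(\O_D(-bD))=\ell(I_b/I_{b+1})+q(b+1)-q(b).
$$
On the other hand, multiplication by $z$ gives an exact sequence
$$
0\to\O_S(-bD)\to\O_S(-(b+1)D)\to\O_{\wt X_1}(-(b+1)E)\to0.
$$
The last sheaf has no $H^1$, because $\wt X_1$ is finite over $X_1$. Hence $q(b+1)\le q(b)$, and
\begin{equation}
\label{eqn: chi versus length}
\chi(\O_D(-bD))\le\ell(I_b/I_{b+1})\qquad\text{for all }b\ge0.
\end{equation}

All $a_i$ are positive, so $P|_S$ is effective by Lemma \ref{lem: surface misses}. Lemma \ref{lem: lifting} with $r=2$ and $t=0$ shows that $I_b\subset A$ for $b\ge d-2$. Combining \eqref{eqn: RR}, \eqref{eqn: chi versus length} and Lemma \ref{lem: length}, we get
\begin{equation}
\label{eqn: main chain}
\frac{(2b-d+3)n+\kappa}{2}\le\ell\bigl(A/(m_x^{b+1}A+zA)\bigr)\le\binom{c+b+1}{b}\qquad\text{for }b\ge d-2.
\end{equation}
This is the first assertion.

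Suppose now that $X$ is Cohen--Macaulay at $x$. The kernel of $\O_{X_2,x}\to A$ is supported at $x$, so it is zero. Thus $T:=A/zA=\O_{X_1,x}$ is a one-dimensional Cohen--Macaulay local ring. As $(z_1,\dots,z_d)$ is a reduction of $m_x$, we have $\ell(T/z_dT)=n$. Let $m$ be the maximal ideal of $T$. Each $m^i$ has finite colength and $z_d$ is a nonzerodivisor, so
$$
\ell(m^i/m^{i+1})\le\ell(m^i/z_dm^i)=\ell(T/z_dT)=n.
$$
Given $s\ge0$, choose $b\ge\max\{s,d-2\}$. Since $m$ has $c+1$ generators,
$$
\ell(T/m^{b+1})\le\ell(T/m^{s+1})+(b-s)n\le\binom{c+s+1}{s}+(b-s)n.
$$
Together with the first inequality in \eqref{eqn: main chain}, this gives \eqref{eqn: surface inequality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: positive}\textup{(1)}]
The cases $k\le1$ were treated in Section \ref{sec: curves}. Assume that $\mld_x(X)>1$, so that $\kappa>0$. Taking $s=d-2$ in \eqref{eqn: surface inequality}, we find
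$$
(d-1)n<2\binom{e-1}{d-2}=\frac{2(d-1)}{c+1}\binom{e-1}{d-1},
$$
which is \eqref{eqn: bound for mld>1}. It remains to deduce that $n\le\binom{e-2}{d-2}$. We have
$$
\frac{2}{c+1}\binom{e-1}{d-1}=\frac{2(c+d-1)}{(c+1)(d-1)}\binom{e-2}{d-2}.
$$
The fraction on the right is at most $1$ exactly when $(c-1)(d-3)\ge2$. If $c=0$, then $x$ is a smooth point and there is nothing to prove. In all other cases not yet covered, we use that $n$ is an integer:
$$
\begin{array}{c|c|c}
\text{case}&\text{bound \eqref{eqn: bound for mld>1}}&\binom{e-2}{d-2}\\[2pt]\hline
c=1&n<d&d-1\\
d=2&n<2&1\\
d=3&n<c+2&c+1\\
(d,c)=(4,2)&n<20/3&6
\end{array}
$$
In each row, $n\le\binom{e-2}{d-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: positive}\textup{(3)}]
By part (1) we may assume that $k\ge2$, so that $\kappa>0$. Put $s:=d-k$, and suppose first that $2cs\ge(c+1)(d-1)$. Then
$$
(c+1)(2s-d+3)=2cs+2s-(c+1)(d-3)\ge2(c+s+1).
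$$
By \eqref{eqn: surface inequality},
$$
n<\frac{c+1}{c+s+1}\binom{c+s+1}{s}=\binom{c+s}{s}=\binom{e-k}{d-k}.
$$

Now suppose that $k\le(d+3)/4$, that is, $4s\ge3(d-1)$. If $c\ge2$, then $2c/(c+1)\ge4/3$, and we are in the case just treated. If $c=0$, then $n=1$. If $c=1$, then near $x$ the variety $X$ is a normal divisor in a smooth variety $W$ of dimension $d+1$. For such a divisor, $\mld_x(X)=\mld_x(W,X)$ by the theorem of Ein, Musta\c{t}\u{a} and Yasuda \cite{EMY03}. Blowing up $x\in W$ gives $k-1<\mld_x(W,X)\le d+1-n$. Hence $n\le d-k+1=\binom{e-k}{d-k}$.
\end{proof}

\section{Boundary examples and proof of Theorem \ref{thm: negative}}

\subsection{Boundary examples}

For $0\le k\le d-1$, the cone over a smooth hypersurface of degree $d-k+1$ in $\mathbb P^d$ has minimal log discrepancy $k$ and attains \eqref{eqn: conjectured bound}. For $k=2$, its multiplicity $d-1$ is the largest integer allowed by \eqref{eqn: bound for mld>1}. In dimension three, \eqref{eqn: bound for mld>1} is also optimal in arbitrarily large embedding dimension. Indeed, for $r\ge2$ the terminal quotient singularity $\frac1r(1,1,-1)$ has $e=r+4$ and multiplicity $e-2$.

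\subsection{A family of singularities built from an elliptic curve}

Let $B$ be an elliptic curve and $L$ a line bundle of degree $3$ on $B$. Fix integers $r\ge2$ and $j\ge1$, a line bundle $\eta$ of exact order $r$, and an isomorphism $\eta^r\isom\O_B$. Consider the ring
$$
R:=\bigoplus_{a\ge0}\ \bigoplus_{u\in\Z_{\ge0}^j}R_{a,u},\qquad R_{a,u}:=H^0(B,L^a\otimes\eta^{|u|})\,w^ay^u,
$$
where $|u|=u_1+\dots+u_j$ and the symbols $w,y_1,\dots,y_j$ record the grading. Let $X_{r,j}:=\Spec R$, and let $x$ be the point defined by $m:=\bigoplus_{(a,u)\ne(0,0)}R_{a,u}$.

\begin{prop}
\label{prop: example}
The scheme $X_{r,j}$ is a Cohen--Macaulay log canonical variety of dimension $j+2$, and it is Gorenstein if $r$ divides $j$. At $x$ we have
$$
\mld_x(X_{r,j})=j,\qquad e=\binom{j+r-1}{r}+3\binom{j+r-1}{r-1},\qquad\mult_xX_{r,j}=3r^j.
$$
There is a single Rees divisor $G$, and $\ord_G(m)=r$.
\end{prop}

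\begin{proof}
\emph{Embedding dimension.} The space $R_{0,u}$ has dimension $1$ if $r$ divides $|u|$, and is zero otherwise. So $\bigoplus_uR_{0,u}$ is the $r$-th Veronese subring of $\C[y_1,\dots,y_j]$. Each $R_{1,u}$ has dimension $3$, and multiplication by $y^v$ with $|v|=r$ maps it isomorphically onto $R_{1,u+v}$. For line bundles $M,M'$ of degree at least $3$ on $B$, the map $H^0(M)\otimes H^0(M')\to H^0(M\otimes M')$ is surjective \cite{Mumford70}*{Theorem 6}. Hence $R_{a,u}=R_{1,u}R_{a-1,0}$ for $a\ge2$. It follows that $R$ is finitely generated and that
$$
m/m^2\isom\bigoplus_{|u|=r}R_{0,u}\ \oplus\ \bigoplus_{|u|<r}R_{1,u}.
$$
This gives the formula for $e$.

\emph{Multiplicity.} Let $B'\to B$ be the connected \'etale cover of degree $r$ defined by $\eta$. The section ring of the pullback of $L$ to $B'$ is
$$
R'=\bigoplus_{a\ge0}\ \bigoplus_{i\in\Z/r}H^0(B,L^a\otimes\eta^i)\,w^a.
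$$
It is a normal graded domain of dimension $2$, hence Cohen--Macaulay. Let an $r$-th root of unity $\zeta$ act on the $i$-th summand by $\zeta^i$, and on each of $y_1,\dots,y_j$ by $\zeta^{-1}$. This is a faithful action on $R'[y]:=R'[y_1,\dots,y_j]$, and its ring of invariants is $R$. So $R$ is a normal Cohen--Macaulay domain of dimension $j+2$, and $R'[y]$ is a finite $R$-module of rank $r$.

Choose $s_1,s_2\in H^0(B,L)$ without common zeros, and consider the ideal and the polynomial subring
$$
J:=(s_1w,s_2w,y_1^r,\dots,y_j^r)\subset R,\qquad Q:=\C[s_1w,s_2w,y_1^r,\dots,y_j^r]\subset R.
$$
The sections $s_1,s_2$ define a map $B'\to\mathbb P^1$ of degree $3r$, so $R'$ is finite of rank $3r$ over $\C[s_1w,s_2w]$. Therefore $R'[y]$ has rank $3r\cdot r^j$ over $Q$, and $R$ has rank $3r^j$ over $Q$. Since $R$ is graded and Cohen--Macaulay, it is free over $Q$, and the parameter ideal $J$ has multiplicity $\ell(R/J)=3r^j$.

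Every homogeneous element of $R'$ of positive degree is integral over the ideal $(s_1w,s_2w)$. Every monomial $y^u$ with $|u|=r$ is integral over $(y_1^r,\dots,y_j^r)$. Thus all the generators of $m$ found above are integral over $JR'[y]$. They are then integral over $J$, because $R\subset R'[y]$ is finite. So $J$ is a reduction of $m$, and $\mult_xX_{r,j}=3r^j$.

\emph{Discrepancies.} Let
$$
p:Y:=\Spec_B\operatorname{Sym}(L\oplus\eta^{\oplus j})\to B.
$$
This is a vector bundle over $B$, so $Y$ is smooth of dimension $j+2$, and $H^0(Y,\O_Y)=R$. Together with $p$, the generators of $Q$ define a finite morphism $Y\to B\times\A^{j+2}$. It follows that the natural map $f:Y\to X_{r,j}$ is proper. It is birational, because $f_*\O_Y=\O_{X_{r,j}}$ and the dimensions agree.

Let $F=\{w=0\}$ and $F_l=\{y_l=0\}$, for $1\le l\le j$, be the coordinate hyperplane subbundles. Their sum has simple normal crossings. Their intersection is the zero section $B_0$, which is the fiber $f^{-1}(x)$ as a set. The image $f(F)=\Spec\bigoplus_uR_{0,u}$ has dimension $j$, so $F$ is exceptional. We have $\omega_Y\isom p^*(L\otimes\eta^j)$ and $\O_Y(-F)\isom p^*L$, and hence
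$$
\omega_Y(F)\isom p^*\eta^j.
$$
Thus $r(K_Y+F)\sim0$. Pushing forward shows that $K_{X_{r,j}}$ is $\Q$-Cartier and that
$$
K_Y+F=f^*K_{X_{r,j}}.
$$
In particular $X_{r,j}$ is log canonical. If $r$ divides $j$, then $K_{X_{r,j}}\sim0$, and $X_{r,j}$ is Gorenstein.

A divisor $G$ with center $x$ has its center on $Y$ inside $B_0$. Since $(Y,F+\sum_lF_l)$ is log canonical,
\begin{equation}
\label{eqn: mld of example}
a(G;X_{r,j})=a(G;Y,F)\ge\sum_{l=1}^j\ord_G(F_l)\ge j.
\end{equation}
The blow-up of $B_0$, which has codimension $j+1$, gives a divisor with log discrepancy $j$. So $\mld_x(X_{r,j})=j$.

Finally, locally over $B$ we have $m\O_Y=(w)+(y_1,\dots,y_j)^r$. The normalized blow-up of this ideal is the weighted blow-up of $B_0$ with weights $(r,1,\dots,1)$. Its only exceptional prime divisor $G$ has $\ord_G(m)=r$. This weighted blow-up dominates the normalized blow-up of $m$, so $G$ is the only Rees divisor.
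\end{proof}

\subsection{Proof of Theorem \ref{thm: negative}}

Part (2) is Proposition \ref{prop: example} with $r=2$ and $j=d-2$. Already for $d=12$ it gives $e=88$, $\mld_x=10$ and multiplicity $3072$, whereas the conjectured bound for $k=10$ is $\binom{78}{2}=3003$.

For part (1), we use products
$$
X=(X_{r,j})^N\times\A^t,\qquad r\mid j,
$$
at the point whose components are the vertices and the origin. Such a product is Gorenstein and log canonical of dimension $d=N(j+2)+t$. Embedding dimensions add and multiplicities multiply. The argument for \eqref{eqn: mld of example}, applied to $Y^N\times\A^t$ with the coordinate hyperplanes of $\A^t$ added to the divisors $F_l$, gives
$$
\mld_x(X)\ge Nj+t=d-2N.
$$
Put $s:=d-k$, so that the conjectured bound is $\binom{c+s}{s}$.

Suppose first that $s=2$ and $d\ge11$. The variety $X_{3,9}$ has dimension $11$ and embedding dimension $165+3\cdot55=330$. So $X=X_{3,9}\times\A^{d-11}$ has $c=319$ and $\mld_x(X)\ge k$, while
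$$
\mult_xX=3^{10}=59049>51360=\binom{321}{2}.
$$

Suppose next that $2\le s\le d/10$. The variety $X_{3,18}$ has dimension $20$, embedding dimension $1140+3\cdot190=1710$, and multiplicity $3^{19}$. Put $N:=\lfloor s/2\rfloor$, so that $20N\le d$, and let
$$
X:=(X_{3,18})^N\times\A^{d-20N}.
$$
Then $\mld_x(X)\ge d-2N\ge k$, $c=1690N$, and $\mult_xX=3^{19N}$. If $N=1$, then $s\le3$ and
$$
\binom{c+s}{s}\le\binom{1693}{3}=807327366<1162261467=3^{19}.
$$
If $N\ge2$, then $2N\le s\le5N/2$. Using $s!\ge(s/3)^s$ and $2538^2<3^{15}$, we obtain
$$
\binom{c+s}{s}\le\left(\frac{3(c+s)}{s}\right)^{s}\le2538^{s}<3^{15s/2}\le3^{75N/4}<3^{19N}.
$$
In both cases $\mult_xX>\binom{e-k}{d-k}$. \qed

\end{document}
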